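# Delay-independent truncation of the hierarchical equations of motion (HEOM): illustrated on lossy photonic networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The HEOM analog of Fuchs and Richter describes retarded photon exchange and closes exactly when only a few photons are present. Under continuous driving, the number of traveling photons grows with the delay, and the truncation has had no error bound. Here, the error is shown to decrease geometrically with the depth, uniformly in time and in all delays. The result holds at arbitrary drive for relaxing nodes with weak retarded coupling, and at arbitrary coupling for any finite, lossy, passive network under weak drive. In both regimes, observables can be sampled at a cost that is polynomial in the inverse accuracy and independent of time and delays. For weakly excited two-level atoms, unit gain is the exact threshold for convergence uniformly in the network size.

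## I. Introduction

The HEOM of Tanimura and Kubo [1] store the memory of a harmonic bath in auxiliary density matrices (ADMs). Fuchs and Richter [2] extended this idea to retarded coupling, for which correlation functions of realistic resonators are now available [3]. For $m$ initial excitations, a vacuum bath and no drive, their hierarchy closes at depth $2m$. Otherwise they propose an approximate truncation, justified by a small photon transfer during one delay, and expect it to deteriorate as the delay grows.

Long delays are also difficult for other methods. Trajectory schemes limit the photon number in the loop [4], and time-bin matrix product states store the entire delay line [5]. Cascaded replicas have a dimension exponential in the number of round trips [6]. The closest work is that of Vodenkova and Pichler [7], who reach arbitrarily long commensurate delays by compressing the replica chain. Their method also handles lossless lines, but its efficiency rests on a numerically observed area law.

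Rigorous results cover discrete-mode approximations whose size grows with time [8], and the long-time dynamics of one small system weakly coupled to a fixed bath [9]. Simulation guarantees based on damping exist for Markovian lattices [10–12]. To our knowledge, no error or cost bound uniform in the delays has been proved for driven nonlinear networks.

In this paper, such bounds are derived for the unmodified hierarchy of Ref. [2], without any commensurability condition. The ingredients have precedents in weighted supremum norms for correlation hierarchies [13], small-gain arguments [14], contracting Pauli norms [12], exponential weights [15], and polymer and tree expansions [9,16].

Section II derives a maximum principle for the hierarchy. Section III treats photonic networks, gives the sampling algorithm, and shows where uniform convergence fails. All results are analytic.

## II. Derivation of a maximum principle for the HEOM

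We consider finitely many finite-dimensional nodes $x$, initially uncorrelated with a harmonic bath, and set $\hbar=1$. Drives and the time-local part of the bath correlation function are included in a Lindbladian $\mathcal L(t)=\sum_x\mathcal L_x(t)$, which is piecewise continuous in time.

The retarded part consists of emission vertices $E_\beta$, absorption vertices $A_\alpha$, and complex measures $K_{\alpha\beta}(du)$ on $u>0$. Each vertex is a superoperator on one node, and the $A_\alpha$ are commutators. For example, a photon link from $y$ to $x$ contributes a ket line and a bra line:

$$
\begin{aligned}
E\rho&=c_y\rho,& A\rho&=-[c_x^\dagger,\rho],& K&=V\delta(u-\tau)\,du,\\
E\rho&=\rho c_y^\dagger,& A\rho&=[c_x,\rho],& K&=V^*\delta(u-\tau)\,du .
\end{aligned}\tag{1}
$$

We label an ADM by an unordered list $Z$ of emission *records* $(\beta,r)$ with $0<r\le t$. The empty list gives the system density matrix $\rho(t)$. The hierarchy of Ref. [2] reads

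$$
\begin{aligned}
\partial_t\rho_Z&=\mathcal L\rho_Z+\sum_{\alpha\beta}A_\alpha\int_{(0,t)}K_{\alpha\beta}(du)\,\rho_{Z+(\beta,t-u)},\\
\rho_{Z+(\beta,t)}(t)&=E_\beta\rho_Z(t).
\end{aligned}\tag{2}
$$

Coinciding record times have measure zero in all diagrams and are ordered by a fixed convention. The truncation $\rho^{[n]}_Z$ sets all ADMs with $|Z|>n$ to zero.

Let $Z_{t'}$ contain the records of $Z$ up to time $t'$. Let $\Phi_Z(t,t')$ be the propagator of $\mathcal L$ with the emission vertices of the later records inserted. Integration gives

$$
\rho_Z(t)=\Phi_Z(t,0)\rho(0)+\sum_{\alpha\beta}\int_0^t dt'\,\Phi_Z(t,t')A_\alpha\int_{(0,t')}K_{\alpha\beta}(du)\,\rho_{Z_{t'}+(\beta,t'-u)}(t').\tag{3}
$$

We assume that $K$ has finite variation on bounded intervals. On a fixed time interval, the $k$-th term of the iteration is then bounded by $C^{|Z|+1}(C't)^k/k!$. The iteration therefore converges, and its limit is the only solution that grows at most exponentially in $|Z|$. This series is the Wick expansion of the exact dynamics. The truncation keeps the diagrams with at most $n$ lines open at once, so $\rho^{[n]}(t)\to\rho(t)$ at fixed $t$.

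To remove the delays from the estimates, we bound the ADMs pointwise in their time arguments. Adjoints are defined by $\mathrm{tr}(O\,\mathcal S\rho)=\mathrm{tr}((\mathcal S^*O)\rho)$. A *weighting* consists of numbers $w_\beta>0$ and a norm $|\cdot|$ on the operators of each node, with $|1|=1$. For all operators $O$ of the relevant node and all $t$, we require

$$
|E_\beta^*O|\le w_\beta|O|,\tag{4}
$$

$$
\lim_{\epsilon\downarrow0}\frac{|O+\epsilon\mathcal L_x^*(t)O|-|O|}{\epsilon}+\sum_{\alpha\text{ at }x}h_\alpha|A_\alpha^*O|\le0.\tag{5}
$$

Here $h_\alpha=\sum_\beta\|K_{\alpha\beta}\|w_\beta$, and $\|K\|$ is the total variation. For Eq. (1), $\|K\|=|V|$, so neither condition contains the delay. We write $w(Z)=\prod_{(\beta,r)\in Z}w_\beta$, and $|O|=\prod_x|O_x|$ for a product $O=\bigotimes_xO_x$.

For such a product, $O(t')=\Phi_Z^*(t,t')O$ is again a product. Follow the quantity $w(Z_{t'})|O(t')|$ from $t'=t$ down to $t'=0$. At a record it cannot increase, by Eq. (4). Between records it is Lipschitz, and Eq. (5) with the product rule bounds its rate of decrease from below. Hence

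$$
|O(0)|+\sum_\alpha h_\alpha\int_0^tdt'\,w(Z_{t'})\,|A_\alpha^*O(t')|\le w(Z)|O|.\tag{6}
$$

Suppose that $|\mathrm{tr}\,O\rho(0)|\le M|O|$ for all products. By Eq. (6), the bound

$$
|\mathrm{tr}\,O\rho_Z(t)|\le M\,w(Z)\,|O|\tag{7}
$$

is preserved by each iteration of Eq. (3). Iterating from zero proves it for the exact solution.

Now take two weightings, labeled $-$ and $+$, with $|\cdot|_-\le|\cdot|_+$ and $w^-_\beta\le qw^+_\beta$. Let $M$ refer to the first one. For $|Z|\le n$, the error $\rho_Z-\rho_Z^{[n]}$ obeys Eq. (3) without its first term. On level $n+1$ it equals $\rho_Z$, which Eq. (7) bounds by $Mq^{n+1}w^+(Z)|O|_+$. We hold this level fixed and iterate the lower levels from zero. Equation (6) for the second weighting shows that they inherit the same bound. This proves:

**Theorem 1.** *For two such weightings, every product operator $O$, every time $t$, and all $|Z|\le n$,*

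$$
\left|\mathrm{tr}\,O\big(\rho_Z(t)-\rho_Z^{[n]}(t)\big)\right|\le M\,q^{\,n+1}\,w^+(Z)\,|O|_+ .\tag{8}
$$

For $q<1$, a depth $O(\log(1/\varepsilon))$ thus gives accuracy $\varepsilon$. Nonempty lists $Z$ extend the statement to multi-time correlation functions of the emitters.

The depth need not approach the number of traveling photons. The Lindbladian already accounts for all emission. A diagram vanishes if its last vertex on an unobserved node is an absorption, because a commutator is traceless. Only lines that influence the observable have to be kept.

## III. Application to photonic networks

### A. Weak coupling at arbitrary drive

Let $\mathrm{osc}(O)=\min_c\|O-c1\|$. We say that a node *relaxes* at rate $\kappa$ if some seminorm $p$, with $\mathrm{osc}\le p\le C_p\,\mathrm{osc}$, decays at least at this rate under every $\mathcal L_x^*(t)$. Examples are any constant generator with a unique attracting state, and any arbitrarily driven node with a reset channel.

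Suppose all nodes relax with common constants. Normalize the adjoint vertices to norm at most one with respect to the operator norm. Let $\ell$ bound the trace norm of $\mathcal L_x(t)$ applied to the maximally mixed state. Then Theorem 1 holds for every initial state with $M=1$ and (cf. Appendix A)

$$
q=\frac{J\Lambda^2}{2\kappa},\qquad J=\max_x\sum_{\alpha\text{ at }x}\sum_\beta\|K_{\alpha\beta}\|,\qquad \Lambda=1+\Big(2+\frac{\ell}{\kappa}\Big)C_p .\tag{9}
$$

This bound is also independent of the number of nodes. It requires neither a vacuum bath nor the rotating wave approximation.

Better constants follow for two-level atoms with lowering operator $\sigma$, population decay rate $\gamma$, and Hamiltonians

$$
H_x=\Delta_x(t)\sigma^\dagger\sigma+\tfrac12\big(\Omega_x(t)\sigma^\dagger+\mathrm{H.a.}\big).
$$

The atoms are joined by links (1) with $c=\sigma$, and self-links are allowed. We define the gain

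$$
g=\frac2\gamma\max_x\sum_{\text{links into }x}|V| .\tag{10}
$$

For an atom facing a mirror, $g$ is the amplitude reflectivity times the fraction of emission into the waveguide. For all drives, detunings, delays and initial states, every atomic population obeys (cf. Appendix A)

$$
\left|\langle\sigma^\dagger\sigma\rangle-\langle\sigma^\dagger\sigma\rangle^{[n]}\right|\le(4.42\,g)^{n+1}.\tag{11}
$$

Convergence is therefore uniform for $g<0.226$. At $g=0.01$, the depth-two truncation used in Ref. [2] has an error below $10^{-4}$, however large $|V|\tau$ is.

### B. Arbitrary coupling at weak drive

For two-level atoms with $|\Omega_x(t)|\le\Omega$, Appendix A constructs a weighting for each $s\in(0,1/\sqrt2)$ that satisfies

$$
\frac\Omega\gamma\le s-g\,w(s),\qquad w(s)=\frac{s}{1-2s^2}.\tag{12}
$$

For every $g<1$ and sufficiently small $\Omega$, the solutions form an interval. Any two solutions $s_-<s_+$ give Eq. (8) with $q=w(s_-)/w(s_+)$. For atoms initially in the ground state, $M=1$ at every network size.

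Many atoms on one waveguide can have $g>1$, and emitter–cavity nodes are not two-level systems. For a fixed network, passivity can replace the gain condition.

Let the joint system have an excitation number $\hat N$ with nonnegative integer spectrum and a unique vacuum $|0\rangle$. Its generator is

$$
\mathcal L\rho=G\rho+\rho G^\dagger+\sum_jl_j\rho l_j^\dagger-i[H_d(t),\rho],\qquad G=-iH(t)-\tfrac12\sum_jl_j^\dagger l_j .\tag{13}
$$

The Hamiltonian $H$ conserves $\hat N$ and may contain nonlinearities of any strength. We set $H|0\rangle=0$. Each $l_j$ lowers $\hat N$ by one. The drive $H_d$ changes $\hat N$ by at most one and has $\|H_d(t)\|\le F$.

There are $D$ initially empty delay lines $e$ with delays $\tau_e>0$. An operator $c_e$ feeds the entrance of line $e$, an operator $b_e$ couples to its exit, and both lower $\hat N$ by one. A scalar matrix $S$ routes exits to entrances. The ket vertices are $c_e\rho$ and $-[b_e^\dagger,\rho]$, with

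$$
K_{ee_0}(du)=\sum_{k\ge0}\ \sum_{e_0\to\dots\to e_k=e}S_{e_ke_{k-1}}\cdots S_{e_1e_0}\,\delta\Big(u-\sum_{i=0}^k\tau_{e_i}\Big)du .\tag{14}
$$

The bra lines are the conjugates, as in Eq. (1). We call the network *strictly passive* if there are $\eta<1$ and $\kappa>0$ such that

$$
2\,\mathrm{Re}\Big\langle\psi,G\psi-\sum_eb_e^\dagger\phi_e\Big\rangle+\sum_e\|c_e\psi+(S\phi)_e\|^2\le\eta\sum_e\|\phi_e\|^2-\kappa\langle\psi,\hat N\psi\rangle\tag{15}
$$

for all system vectors $\psi$ and $\phi_e$.

Arbitrarily small losses suffice for this condition. In input–output theory [17], the ports are joined by a unitary matrix $U$, and every input $\chi$ satisfies

$$
2\,\mathrm{Re}\langle\psi,G\psi-l^\dagger U\chi\rangle+\|l\psi+U\chi\|^2=\|\chi\|^2 .
$$

Take $\chi_e=\sqrt{\eta_e}\,\phi_e$ at the line exits, with power transmissions $\eta_e\le\eta$, and zero at the external inputs. If each excitation decays into unguided modes at a rate of at least $\kappa$, Eq. (15) follows.

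**Theorem 2.** *For every strictly passive network there are constants $C$ and $F_0>0$, independent of the delays, the time, and $H(t)$, with the following property. If $F\le F_0$ and the initial state has at most $m$ excitations, then for all $n\ge2m$*

$$
\big\|\rho(t)-\rho^{[n]}(t)\big\|_1\le C\,(F/F_0)^{\,n+1-2m}.\tag{16}
$$

The proof is given in Appendix B. At $F=0$, Eq. (16) reproduces the exact closure of Ref. [2]. For $F>0$, it extends that result from a bounded photon number to a bounded photon flux, for which long lines hold arbitrarily many photons. The value of $F_0$ obtained in the proof is conservative and depends on the losses and the network size.

### C. Sampling at a cost independent of the delay

On a grid with $N_\tau$ points per delay, the truncated hierarchy has $O(N_\tau^n)$ entries. At fixed depth this is polynomial in the delay. Sampling removes the remaining dependence.

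We count three operations as elementary: drawing a term of the kernel, evaluating a product expectation in the initial state, and integrating one node over one relaxation time, as in quantum jump methods. Roundoff and single-node integration errors are not included.

**Theorem 3.** *Let $O$ act on a bounded number of nodes. In the settings of Eqs. (9), (11) and (12), with $q<1$ and bounded $M$, the exact value $\mathrm{tr}\,O\rho(t)$ can be estimated to accuracy $\varepsilon$ at fixed confidence with $O(\varepsilon^{-2})$ expected operations. The constant is independent of time, delays and network size.*

*For a fixed strictly passive network with constant $H$ and sufficiently weak drive, $\mathrm{poly}(1/\varepsilon)$ expected operations suffice. Both the cost and the allowed drive are independent of time and delays.*

The algorithm and its proof are given in Appendix C.

### D. Breakdown of the truncation

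Two solvable examples show that restrictions are necessary (cf. Appendix D).

First, let a coherent source drive an atom through a single link, with Rabi frequency $s\gamma$. At $t=3\tau/2$ and for $\tau\to\infty$, the truncation error of $\langle\sigma\rangle$ is exactly

$$
\frac{s\,(2s^2)^{\lceil n/2\rceil}}{1+2s^2}.\tag{17}
$$

For $\sqrt2s<1$, Theorem 1 gives every base $q>\sqrt2s$, so its rate and its threshold are both attained. For $\sqrt2s>1$, the error exceeds one at all depths $n_0\le n\le c\gamma\tau$, where $n_0$ and $c>0$ depend only on $s$. Convergence then cannot set in before a depth proportional to the delay.

Second, for every $1<g<\sqrt2$ there are lossy networks of two-level atoms with arbitrarily weak initial excitation per atom, whose error at any fixed depth $n\ge1$ is unbounded as size and delay grow. For $g<1$, Eq. (12) covers the same initial states. Thus $g=1$ is the exact threshold for size-independent convergence at weak excitation. The lossless slabs of Ref. [2] have this marginal ratio of coupling to damping.

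## IV. Conclusion

In conclusion, the depth of the HEOM with delay is controlled by the competition of coupling and drive with loss. For weak retarded coupling, and for weakly driven lossy networks at any coupling, a depth logarithmic in the inverse accuracy suffices at all times and delays. Observables can then be sampled at a delay-independent cost.

The bounds assume finite-dimensional nodes. They leave open lossless feedback, and strong drive combined with strong coupling. A general efficient method is not expected there, since delayed feedback with suitable control permits universal quantum computation [18]. Whether uniform convergence holds at every drive for a single atom in front of a lossy mirror also remains open.

## Appendix A: Weightings for individual nodes

*Relaxing nodes.* Set $\xi=2+\ell/\kappa$ and $|O|=|\mathrm{tr}\,O|/\mathrm{tr}\,1+\xi p(O)$. Since $\xi\ge2$, we have $\|O\|\le|O|\le\Lambda\|O\|$. This gives $M=1$, and Eq. (4) holds for $w\ge\Lambda$.

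The derivative in Eq. (5) is at most $\ell\,\mathrm{osc}(O)-\xi\kappa p(O)\le-2\kappa p(O)$. Because $A_\alpha^*1=0$, the sum in Eq. (5) is at most $Jw\Lambda p(O)$. For $q\le1$, the choices $w^-=\Lambda$ and $w^+=2\kappa/(J\Lambda)$ give Eq. (9).

For a constant generator with a unique attracting state, take $p(O)=\sup_{T\ge0}e^{\kappa T}\mathrm{osc}(e^{T\mathcal L^*}O)$, with $\kappa$ below the spectral gap. An added drive of norm $F$ lowers the rate by at most $2C_pF$. For a reset channel, take $p=\mathrm{osc}$.

*Two-level atoms at arbitrary drive.* Write $O=o_0+O'$ with $O'=o_+\sigma^\dagger+o_-\sigma+o_z\sigma^z$, and set

$$
|O|=|o_0|+2\|O'\|_2,\qquad\|Y\|_2^2=\tfrac12\mathrm{tr}\,Y^\dagger Y .
$$

This norm dominates the operator norm, so $M=1$. We have $|\sigma|=|\sigma^\dagger|=\sqrt2$. Since $|Y|\le\sqrt5\|Y\|_2$, both $|O'\sigma|$ and $|\sigma^\dagger O'|$ are at most $(\sqrt5/2)|O'|$. Equation (4) therefore holds for $w\ge\sqrt2$.

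Let $\|O'\|_2=1$ and $u=|o_z|$. The Hamiltonian leaves the norm invariant, and the damping decreases it at a rate of at least $\gamma(1+u^2-u)$. The commutators obey

$$
\|[\sigma^\dagger,O']\|_2^2+\|[O',\sigma]\|_2^2=2(1+u^2).
$$

With $h_\alpha\le g\gamma w/2$, the sum in Eq. (5) is at most $2g\gamma w\sqrt{1+u^2}$. Furthermore,

$$
\tfrac{16}{25}\sqrt{1+u^2}\le\tfrac4{15}\big(\tfrac{61}{25}+u^2\big)\le1+u^2-u .
$$

The first step is the inequality of arithmetic and geometric means. The second holds because the difference has discriminant $1-5764/5625<0$. Thus Eq. (5) holds for $gw\le8/25$.

Taking $w^-=\sqrt2$ and $w^+=8/(25g)$ gives $q=25\sqrt2\,g/8<4.42g$, whenever $q\le1$. The truncation preserves the trace and $|\sigma^z/2|=1$, so Eq. (11) follows in this range of $g$.

*Two-level atoms at weak drive.* For $O=o_0+o_1\sigma+o_2\sigma^\dagger+o_3\sigma^\dagger\sigma$ and $w=w(s)$, set

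$$
|O|=|o_0|+w(|o_1|+|o_2|)+sw|o_3| .
$$

Equation (4) holds because $s\le w$. The detuning only rotates phases. The drive acts through the same commutators as the absorption vertices, so we may combine them with the coefficient $h=(g\gamma w+\Omega)/2$.

It suffices to check Eq. (5) on the basis operators. Using $[\sigma^\dagger,\sigma]=2\sigma^\dagger\sigma-1$ and $[\sigma^\dagger\sigma,\sigma]=-\sigma$, the conditions are

$$
h(1+2sw)\le\gamma w/2,\qquad2hw\le\gamma sw .
$$

Both are equivalent to $h\le\gamma s/2$, which is Eq. (12). The norm increases with $s$, as Theorem 1 requires.

## Appendix B: Calculation of the bound for passive networks

Fix a unit of time, and choose $\delta>0$ with $2\delta\le\kappa$ and $\eta e^{6\delta}\le(1+\eta)/2$. Multiply the drive commutator by $\mu\in\mathbb C$ and each passage through a line by $z\in\mathbb C$. We first prove

$$
\|\rho^{[n]}(t)\|_1\le C\qquad\text{for }|\mu|F\le F_0,\ |z|\le e^\delta,\tag{B1}
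$$

uniformly in $n$, $t$ and the delays.

*Transport form.* Let $a$ denote a line together with the choice of ket or bra. We introduce records $(a,r)$ for a photon entering $a$ at time $r$. The corresponding ADMs $\tilde\rho_Z$ are obtained by summing, for each record, over all earlier emissions and paths that lead there, with the amplitudes of Eq. (14). Records at nonpositive times give zero. This preserves the level and the system density matrix, and Eq. (2) becomes

$$
\begin{aligned}
\partial_t\tilde\rho_Z&=\mathcal L\tilde\rho_Z+z\sum_aA_a\tilde\rho_{Z+(a,t-\tau_a)},\\
\tilde\rho_{Z+(a,t)}&=E_a\tilde\rho_Z+z\sum_{a'}S_{aa'}\tilde\rho_{Z+(a',t-\tau_{a'})}.
\end{aligned}\tag{B2}
$$

On bra records, $S$ is complex conjugated. Only records still inside their lines occur. At finite depth, the method of steps solves these equations for any bounded data, with entire dependence on the coefficients.

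*Rescaling.* Let $\mathcal T$ replace the vacuum entry $\langle0|\rho|0\rangle$ of a matrix by its trace. This map is invertible. For $0<w\le1$, set

$$
\hat\rho_Z=w^{-|Z|}\,w^{-\hat N}(\mathcal T\tilde\rho_Z)\,w^{-\hat N}.
$$

The *degree* of a matrix element is its ket number plus its bra number plus $|Z|$. Without drive, the terms of Eq. (B2) that preserve the degree are the routing $S$ and

$$
\mathcal L^0\hat\rho=G\hat\rho+\hat\rho G^\dagger,\qquad A^0\hat\rho=-b^\dagger\hat\rho\ \text{ or }-\hat\rho b,\qquad E^0\hat\rho=c\hat\rho\ \text{ or }\ \hat\rho c^\dagger .
$$

All other undriven terms feed an element from degrees that are higher by at least two. They acquire a factor $O(w^2)$. The drive feeds an element from a degree that is lower by at most one. The remainders $\mathcal L^1$, $A^1$ and $E^1$ therefore have norms at most

$$
\nu=C\,(w^2+|\mu|F/w).\tag{B3}
$$

They do not contain $H$, because $\mathcal T$ commutes with $[H,\cdot]$. The outputs of $\mathcal L^0$ and $A^0$ have zero vacuum entry. By trace preservation, the same is true of $\mathcal L^1$ and $A^1$.

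*Expansion in time cells.* Divide $(0,t]$ into cells $I_j=(t-j-1,t-j]\cap(0,t]$ with $j\ge0$. Let $U_j(\zeta)$ propagate the truncated hierarchy through $I_j$, with all remainders multiplied by $\zeta$. Write $U_j(1)=U_j(0)+R_j$ and expand the product over cells. Each term is labeled by the set $X$ of *marked* cells that carry $R_j$.

Consider the vacuum entry of an ADM whose records all precede $I_j$. It is constant during $I_j$ for every $\zeta$. Consequently, every nonzero element in the range of $R_j$ contains a system excitation or a record from $I_j$.

*Weights.* Let $d(k)$ be the least number of terms needed to write $k$ as a sum of the integers $1$, $\lfloor\tau_e\rfloor$ and $\lfloor\tau_e\rfloor+1$. Summing over the multiplicities of these terms gives

$$
\sum_{k\ge0}e^{-\delta d(k)}\le(1-e^{-\delta})^{-(2D+1)}=:B,\tag{B4}
$$

which does not depend on the delays. For fixed $X$, define

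$$
f(j)=\min\{d(j-i):\ i\in X\cup\{-1\},\ i<j\}.
$$

Set $\bar f(j)=0$ for $j\in X$ and $\bar f(j)=f(j)$ otherwise. If $i-j>0$ is one of the allowed terms, then

$$
f(i)\le1+\bar f(j).\tag{B5}
$$

While the evolution is in cell $j$, assign to times $r\in I_j$ the weight

$$
v(r)=\exp\!\big[-\delta\big(\bar f(j)+t-j-r\big)\big].
$$

When the cell ends, replace $\bar f(j)$ by $f(j)$. At the running time $t'$, define

$$
\chi_Z=\Big(\prod_{(a,r)\in Z}v(r)\Big)\,v(t')^{\hat N}\hat\rho_Z\,v(t')^{\hat N}.
$$

These weights have three properties.

1. By Eq. (B5), the system weight does not increase when a new cell begins. Inside a cell it grows at rate $\delta$.
2. A record that enters line $e$ in cell $i$ exits in a cell $j$ with $i-j\in\{\lfloor\tau_e\rfloor,\lfloor\tau_e\rfloor+1\}$. By Eq. (B5), the ratio $\theta_a=v(t')/v(t'-\tau_a)$ is at most $e^{2\delta}$. For $i=j$ this is immediate.
3. At the end of a marked cell, each element in the range of $R_j$ is multiplied by at most $e^{-\delta f(j)}$.

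*Energy estimate.* Let $\|\chi\|^2=\int dZ\,\|\chi_Z\|_{\rm HS}^2$. Here $\int dZ$ sums over levels $k\le n$ with weight $1/k!$, sums over labels, and integrates each record time over $(t'-\tau_a,t']$.

Put $\phi_a=\chi_{Z+(a,t'-\tau_a)}$ and $\phi'_a=z\theta_a\phi_a$. Each $\chi_Z$ is Lipschitz in time between its last entrance and its first exit. Integrating along these intervals and over $Z$ gives, for $\zeta=0$ and almost every $t'$,

$$
\begin{aligned}
\partial_{t'}\|\chi\|^2\le\int dZ\,\Big[&2\,\mathrm{Re}\Big\langle\chi_Z,\ \mathcal L^0\chi_Z+\delta\{\hat N,\chi_Z\}+\sum_aA_a^0\phi_a'\Big\rangle\\
&+\sum_a\|E^0_a\chi_Z+(S\phi')_a\|^2-\|\phi\|^2\Big].
\end{aligned}
$$

The second line is the entrance flux minus the exit flux. On level $n$ we have $\phi=0$, and the nonnegative entrance flux omitted by the truncation has been added.

Apply Eq. (15) to the columns of $\chi_Z$ for the ket terms, and to the columns of $\chi_Z^\dagger$ for the bra terms. The integrand is at most

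$$
(2\delta-\kappa)\langle\chi_Z,\{\hat N,\chi_Z\}\rangle-(1-\eta e^{6\delta})\|\phi\|^2\le-\tfrac12(1-\eta)\|\phi\|^2 .\tag{B6}
$$

Unmarked cells are therefore contractions.

In a marked cell, $e^{-\delta}\le v(t')\le1$. For $|\zeta|\nu\le1$, the remainders add at most $C|\zeta|\nu(\|\chi_Z\|^2+\|\phi\|^2)$ to the integrand. By Eq. (B6), there is a constant $\nu_0>0$ such that $\partial_{t'}\|\chi\|^2\le\|\chi\|^2$ whenever $|\zeta|\nu\le\nu_0$. On this disk, $\|U_j(\zeta)\|\le2$ in the weighted norms. For $\nu\le\nu_0$, the Schwarz lemma gives $\|R_j\|\le4\nu/\nu_0$.

At fixed $w$, the initial weighted norm is bounded, and the final system weight is $e^{-\delta}$. By property 3, the term $X$ thus contributes at most

$$
C\,(4\nu/\nu_0)^{|X|}\prod_{j\in X}e^{-\delta f(j)}\tag{B7}
$$

to $\|\rho^{[n]}(t)\|_1$.

*Summation.* Join each $j\in X$ to an index that attains the minimum in $f(j)$, and order siblings by their index. For $|X|=k$, this gives a plane tree with $k$ edges, rooted at $-1$. The tree and the index differences along its edges determine $X$.

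There are at most $4^k$ such trees, and Eq. (B4) bounds the sum over each edge. The sum of Eq. (B7) over $X$ is therefore at most

$$
C\sum_{k\ge0}(16B\nu/\nu_0)^k .
$$

Choose first $w$ and then $F_0$ in Eq. (B3) so that $\nu\le\nu_0/(32B)$. This proves Eq. (B1). Taking $n\to\infty$ at fixed $t$ extends it to the exact solution.

*Truncation error.* The initial degree is at most $2m$. Only the drive raises the degree, and by at most one per order. Level $n+1$ therefore vanishes at all orders $\mu^k$ with $k<n+1-2m$. Hence $\rho-\rho^{[n]}$ has a zero of order at least $n+1-2m$ at $\mu=0$. The Schwarz lemma on $|\mu|\le F_0/F$, evaluated at $\mu=z=1$, gives Eq. (16).

## Appendix C: Jump process approach

We use a process that runs backward in time, in the spirit of dual processes for interacting particle systems [19].

Each norm of Appendix A splits as $|o_0+O'|=|o_0|+|O'|$, with $O'$ in a fixed complement of the identity. For $q<1$, there is a weighting for which Eq. (5) still holds after multiplying $h_\alpha$ by some $\lambda>1$. In the first two cases take $w^-$, and in the third take $s$ strictly between $s_-$ and $s_+$.

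Moreover, $|O'|$ decays under $\mathcal L_x^*$ at a rate of at least some $\kappa_0>0$. In the three cases, $\kappa_0$ is $\kappa$, $\gamma/2$, and $\min(\gamma/2-\Omega s,\ \gamma-\Omega/s)$.

The state of the process consists of a phase, a list $Z$, and a product operator. Each node is either *idle*, with $O_x=1$, or *active*, with a unit vector $O_x$ in the complement.

An operator $Y=y_0+Y'$ with $|Y|\le1$ is *rounded* as follows. It becomes $y_0/|y_0|$ with probability $|y_0|$, becomes $Y'/|Y'|$ with probability $|Y'|$, and becomes zero otherwise. Rounding is unbiased. Scalar factors are absorbed into the phase, and a zero ends the run with output zero.

By linearity, we may take $O$ to be a product. Start at time $t$ with $Z$ empty, and round each normalized factor of $O$. For an active node, write $\mathcal L_x^*O_x=\ell_x1+Y_x'$. As time decreases, evolve $O_x$ with velocity $Y'_x+r_xO_x$, where $r_x\ge\kappa_0$ keeps its norm equal to one. Equation (5) gives

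$$
r_x\ge|\ell_x|+\lambda\sum_{\alpha\text{ at }x}h_\alpha|A_\alpha^*O_x| .\tag{C1}
$$

At time $t'$, the node jumps with total rate $r_x$:

1. With rate $|\ell_x|$, it becomes idle and contributes the phase of $\ell_x$.
2. With rate $|K_{\alpha\beta}|(du)\,w_\beta|A_\alpha^*O_x|$, it opens a line. The record $(\beta,t'-u)$ is added, the phase of $K_{\alpha\beta}$ is kept, and $O_x$ is replaced by the rounding of $A_\alpha^*O_x/|A_\alpha^*O_x|$. If $u\ge t'$, the output is zero.
3. With the remaining rate, the run ends with output zero.

When the time of a record is reached, remove it and round $E_\beta^*O_x/w_\beta$, as Eq. (4) permits. While all nodes are idle, skip directly to the next record, or to time zero if there is none.

Consider the phase times $\mathrm{tr}[(\bigotimes_xO_x)\rho_Z(t')]/w(Z)$. By Eq. (2), its drift toward earlier times is $\sum_xr_x$ times its value, minus the terms containing $\ell_x$ and $K$. The jumps cancel this drift in the mean. At records, the boundary condition in Eq. (2) preserves the mean. The quantity is thus a martingale, and Eq. (7) bounds it by $M$.

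Its value at $t'=0$ involves only $\rho(0)$. Multiplied by the original $|O|$, it is an unbiased estimator of $\mathrm{tr}\,O\rho(t)$ with modulus at most $M|O|$. Hence $O(M^2|O|^2\varepsilon^{-2})$ runs suffice.

Let $k$ count the opened lines, and let $O$ act on $k_0$ nodes. By Eq. (C1), the termination rate is at least $\lambda-1$ times the opening rate. Termination occurs at most once, so $\mathbb Ek\le1/(\lambda-1)$.

There are at most $k_0+k$ activations and at most $k_0+2k+1$ jumps. Each active node jumps at a rate of at least $\kappa_0$. The expected total integration time is therefore at most $(k_0+2\mathbb Ek+1)/\kappa_0$. This proves the first part of Theorem 3.

For a passive network, regard the whole system as one node. Equation (15) with $\phi=0$ gives $\sum_jl_j^\dagger l_j\ge\kappa\hat N$, so the undriven generator relaxes to the vacuum. By Appendix A, the node still relaxes under a sufficiently weak drive.

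Write $\mathrm{tr}\,O\rho(t)=\sum_ka_kz^k$ in the passage parameter of Appendix B. Equation (B1) and Cauchy's estimate give $|a_k|\le Ce^{-\delta k}$. At $z=1$, the orders above some $k_*=O(\log(1/\varepsilon))$ contribute at most $\varepsilon/2$.

There are at most $D^k$ paths with $k$ passages, and $\|S\|\le1$. For a small $z_0>0$ independent of the delays, Eq. (9) therefore gives $q<1$. Run the process at $z_0$, sampling each path separately, and count the total number $k$ of passages.

Replacing $z_0$ by $z_0e^{i\vartheta}$ only multiplies the output by $e^{ik\vartheta}$. The runs with $k$ passages thus contribute exactly $a_kz_0^k$ to the mean. Multiply the output by $z_0^{-k}$ for $k\le k_*$, and by zero otherwise. This estimator has bias at most $\varepsilon/2$ and modulus $O(z_0^{-k_*})=\mathrm{poly}(1/\varepsilon)$, which proves the second part.

## Appendix D: Two solvable examples

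*Coherent source.* A one-dimensional node with $c=\alpha>0$ feeds an atom, initially in its ground state, through a link with $V>0$. Put $s=2V\alpha/\gamma$ and $t=\tau+T$ with $T<\tau$.

All contributing lines start before $T$ and end after $\tau$, so they are open simultaneously. Depth $n$ therefore gives the Taylor polynomial of degree $n$ in $s$ of the exact solution. For $y=-\langle\sigma\rangle$ and $P=\langle\sigma^\dagger\sigma\rangle$, the Bloch equations are

$$
\dot y=\tfrac\gamma2\,[s(1-2P)-y],\qquad\dot P=\gamma(sy-P).
$$

Iteration gives

$$
y^{[n]}=\sum_{2j+1\le n}(-2)^js^{2j+1}p_j(T).\tag{D1}
$$

Here $p_j(T)$ is the probability that $2j+1$ independent exponential waiting times, with rates alternating between $\gamma/2$ and $\gamma$, sum to at most $T$. As $T\to\infty$, we have $p_j\to1$ and $y\to s/(1+2s^2)$. This yields Eq. (17).

For comparison with Theorem 1, use the weak-drive norms of Appendix A at $s$ and at any $s_+\in(s,1/\sqrt2)$. The source weights $\alpha$ and $\alpha s_+/s$ give $q=s/s_+$.

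For $\sqrt2s>1$, the Chernoff bound gives $1-p_j\le2^{2j+1}e^{-\gamma T/4}$. Equation (D1) then differs from its $T\to\infty$ limit by at most $n(2\sqrt2s)^ne^{-\gamma T/4}$. For $T=\tau/2$ and $n\le c\gamma\tau$, with $c$ small enough, this is at most one. The limit grows exponentially in $n$, whereas $|y|\le1/2$. The stated breakdown follows.

*Binary tree.* Place undriven atoms on a binary tree of height $L$. Each inner atom receives links from its two children, with $V=g\gamma/4$ and a common delay $\tau$. Outgoing and incoming port rates $\gamma/2$ and $\gamma/4$ give $g=\sqrt2$ without loss, so every smaller gain is realized by lossy links.

Prepare the leaves independently with $\langle\sigma\rangle=a$ and $\langle\sigma^\dagger\sigma\rangle=2a^2$, where $a$ is real and $|a|\le a_0\le1/2$. All other atoms start in the ground state. Observe the root at $t=L\tau+T$, with $T=2L/\gamma<\tau$.

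In a nonzero diagram, every absorption away from the root precedes an emission by the same atom. All lines leaving the leaves therefore start before $T$ and are open simultaneously. Each supplies one power of $a$. Thus $\langle\sigma\rangle^{[n]}$ is a polynomial in $a$ of degree at most $n$.

An atom that starts in its ground state emits no more lines than it absorbs. The linear term is therefore the sum over single chains from a leaf to the root, which is retained for all $n\ge1$. Its coefficient has modulus

$$
g^L\,\frac{L^Le^{-L}}{L!}\ge\frac{g^L}{e\sqrt L}.
$$

Bernstein's inequality states that $|Q'(0)|\le(n/a_0)\max_{|a|\le a_0}|Q(a)|$ for polynomials $Q$ of degree at most $n$. It gives

$$
\max_{|a|\le a_0}\big|\langle\sigma\rangle^{[n]}\big|\ge\frac{a_0\,g^L}{e\,n\sqrt L}.
$$

For $g>1$, this diverges with $L$ for every $a_0>0$, while the exact value is at most $1/2$. For $g<1$ and small $a_0$, Eq. (12) applies with $s_-=\sqrt2a_0$, $s_+=\sqrt{(1-g)/2}$ and $M=1$.
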